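\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Clique factors in optimally bounded incompatibility systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{incompatibility system} $(G,\F)$ is a graph $G$ with a list of forbidden pairs of adjacent edges. It is \emph{$\Delta$-bounded} if every edge is in at most $\Delta$ forbidden pairs at each of its ends, and a subgraph is \emph{compatible} if it contains no forbidden pair. Hu, Li, Wang and Yang showed that the Hajnal--Szemer\'edi theorem remains asymptotically true in $\mu n$-bounded systems, for a tiny $\mu$ supplied by the regularity lemma.

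We determine the order of the largest possible $\mu$. For every $\eps>0$ there is $c>0$ such that, for all $r\ge3$ and all large $n\in r\mathbb N$, if $G$ has $n$ vertices, $\delta(G)\ge(1-\frac{1-\eps}{r})n$ and $\F$ is $\frac{c\log r}{r^2}n$-bounded, then $G$ has a compatible $K_r$-factor. The order $\frac{\log r}{r^2}$ is best possible even when $G$ is complete. We also show that if no colour appears more than $m$ times at a vertex of an edge-coloured $K_n$, and $n\ge Cmt^2/\log t$, then there is a properly coloured $K_t$. This closes a gap left by Alon, Jiang, Miller and Pritikin in 2003. The main tool is an entropy argument that removes forbidden pairs at their common vertex.
\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple and logarithms are natural. A \emph{$K_r$-tiling} of a graph $G$ is a family of disjoint $r$-cliques. It is a \emph{$K_r$-factor} if it leaves no vertex uncovered, which forces $r$ to divide the order of $G$.

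\subsection{Perfect clique tilings}
The minimum degree that guarantees a $K_r$-factor has been known since 1970.

\begin{theorem}[Hajnal and Szemer\'edi \cite{HS}]\label{thm:HS}
If $n\in r\mathbb N$, then every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1r)n$ has a $K_r$-factor.
\end{theorem}

K\"uhn and Osthus \cite{KO} extended this to $H$-factors for every graph $H$, up to an additive constant. For hypergraphs even the dependence on $r$ was unclear until recently. Lo and Markstr\"om \cite{LM} asked whether the codegree threshold for a factor of $r$-cliques in a $3$-uniform hypergraph is $1-\Theta(1/r^2)$ or $1-\Theta(\log r/r^2)$. Delcourt, Henderson, Lesgourgues and Postle \cite{DHLP} ruled out the first answer, and Lebedev \cite{Leb} proved the second, together with its analogue for all uniformities.

\subsection{Motivation}
Krivelevich, Lee and Sudakov \cite{KLS} proposed to measure the robustness of an extremal theorem by the number of local restrictions it can withstand. Their notion extends the transition systems of Kotzig \cite{Kot}.

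\begin{defn}[Incompatibility system]
An \emph{incompatibility system} $(G,\F)$ consists of a graph $G$ and a set $\F$ of pairs $\{vu,vw\}$ of adjacent edges.
\begin{itemize}
\item We call such a pair a \emph{conflict} with \emph{centre} $v$ and \emph{leaves} $u,w$. A subgraph is \emph{compatible} if it contains no conflict.
\item The system is \emph{$\Delta$-bounded} if at most $\Delta$ conflicts have a given centre and a given leaf.
\item It is an \emph{$(n,\delta,\mu)$-incompatibility system} if $G$ has $n$ vertices, $\delta(G)\ge\delta n$ and $\F$ is $\mu n$-bounded.
\end{itemize}
\end{defn}

They proved that Dirac's theorem withstands every $\mu n$-bounded system when $\mu=10^{-16}$ and $n$ is large, and asked for the best constant. Behague, Di Braccio, Granet and Lo \cite{BDGL} have since shown that it lies between $1/8$ and $1/6$ when the minimum degree is slightly above $n/2$. For tilings, Hu, Li, Wang and Yang \cite{HLWY} proved a compatible version of the K\"uhn--Osthus theorem. We state it for cliques.

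\begin{theorem}[\cite{HLWY}]\label{thm:HLWY}
For all $r\ge3$ and $\alpha>0$ there is $\mu>0$ such that, for all large $n\in r\mathbb N$, every $(n,1-\frac1r+\alpha,\mu)$-incompatibility system has a compatible $K_r$-factor.
\end{theorem}

Here $\mu$ comes from the regularity lemma and, as observed in \cite{BDGL}, is unlikely to be near the truth. So the question of how robust Theorem~\ref{thm:HS} is has remained open.

The question is an old one even for a single clique in a complete graph. An edge-colouring is \emph{$m$-good} if no colour appears more than $m$ times at a vertex. Adjacent edges of equal colour then form an $(m-1)$-bounded system, whose compatible subgraphs are the properly coloured ones. Let $f(m,K_t)$ be the least $n$ such that every $m$-good colouring of $K_n$ contains a properly coloured $K_t$.

\begin{theorem}[Alon, Jiang, Miller and Pritikin \cite{AJMP}]\label{thm:AJMP}
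There are absolute constants $c_1,c_2>0$ such that $c_1mt^2/\log t\le f(m,K_t)\le c_2mt^2$ for $m\ge2$ and $t\ge3$.
\end{theorem}

The same paper determines the order of the corresponding function for rainbow cliques, but leaves this logarithmic gap. For factors, a local lemma argument of B\"ottcher, Kohayakawa and Procacci \cite{BKP} gives a properly coloured $K_r$-factor in every $(cn/r^2)$-good colouring of $K_n$, where $c$ is an absolute constant.

\subsection{Main result and discussion}
We show that a graph just above the Hajnal--Szemer\'edi bound withstands, up to a constant factor, as many conflicts as the complete graph, and we determine how many that is.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds for all $r\ge3$ and all sufficiently large $n\in r\mathbb N$. Every $\left(n,\,1-\frac{1-\eps}{r},\,\frac{c\log r}{r^2}\right)$-incompatibility system has a compatible $K_r$-factor.
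\end{theorem}

By Theorem~\ref{thm:AJMP}, a larger constant in place of $c$ does not guarantee even one compatible $K_r$ in $K_n$. Our proof also shows that the lower bound in Theorem~\ref{thm:AJMP} has the correct order.

\begin{theorem}\label{thm:proper}
There is an absolute constant $C$ such that $f(m,K_t)\le Cmt^2/\log t$ for all $m\ge1$ and $t\ge3$.
\end{theorem}

The conflicts form a $3$-uniform hypergraph, and we are looking for independent sets in it. The known logarithmic gains for such sets \cite{AKPSS,DLR,Leb} need control of the codegree of \emph{every} pair. In a bounded system, only a centre and a leaf have small codegree, while two leaves may share almost $n$ centres. The hard case is that of two leaves with about $n/r$ common centres. Such pairs can form a graph of degree of order $n\log r/r$, which is too dense to avoid, and each of them can exclude a whole class of an $r$-partite host graph. Theorem~\ref{thm:main} with $G=K_n$ contains the case of triples in Lebedev's result on the question of Lo and Markstr\"om, since one may give every missing triple an arbitrary centre.

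No polynomial bound on $\mu$ holds for general $H$-factors. For large $s$ and $N=\lfloor1.1^s\rfloor$, the random graph $G(N,3/4)$ typically has minimum degree at least $0.7N$ and no $K_{s,s}$. Replace each vertex by an independent set of size $n/N$, and let two adjacent edges be in conflict when their other ends lie in the same set. This is an $(n,0.7,1/N)$-incompatibility system with no compatible $K_{s,s}$.

\subsubsection{A space barrier}
The constant $c$ in Theorem~\ref{thm:main} must tend to zero with $\eps$. The construction in \cite{HLWY} shows that a $\Delta$-bounded system can raise the degree threshold by $\Delta/2$. The next one raises it by order $r\Delta/\log r$.

\begin{prop}\label{prop:barrier}
There is an absolute constant $C$ such that, for all $\eps\in(0,1)$, $r\ge3$ and large $n\in r\mathbb N$, some $\left(n,\,1-\frac{1-\eps}{r},\,\frac{C\eps\log r}{r^2}\right)$-incompatibility system has no compatible $K_r$-factor.
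\end{prop}

For $r\ge r_0(\eps)$, our proof of Theorem~\ref{thm:main} gives $c$ of order $\eps^8$. Thus we obtain the optimal dependence on $r$, but not on $\eps$. We expect that $c$ can be taken linear in $\eps$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:barrier}}]
For $\eps\ge1/8$, use the lower bound in Theorem~\ref{thm:AJMP} with $m$ a suitable multiple of $n\log r/r^2$. So let $\eps<1/8$ and $s=\lceil20\log r\rceil$. For $i,k\in[r]$, let $A_{i,k}$ be the set of values of $s$ independent uniform samples from $[r]\setminus\{i\}$. With positive probability:
\begin{enumerate}
\item[(a)] for all $i,j$, at most $9s$ indices $k$ satisfy $j\in A_{i,k}$;
\item[(b)] there are no $P,T\subseteq[r]$ with $1\le|P|=|T|\le r/2$ such that each $i\in P$ has some $A_{i,k}\subseteq T$.
\end{enumerate}
Indeed, the count in (a) has mean at most $3s/2$, so by Chernoff's bound (a) fails with probability at most $r^22^{-9s}$. Also, (b) fails with probability at most $\sum_{t\ge1}r^{2t}(r(3/4)^s)^t\le1/8$.

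Take a complete $r$-partite graph whose parts $V_1,\dots,V_r$ have sizes $\frac nr+1,\frac nr-1,\frac nr,\dots,\frac nr$, and put $d=\lceil2\eps n/r^2\rceil$. Split each $V_i$ into halves as equal as possible. Add $rd$ edge-disjoint matchings between the halves, so that each vertex of $V_i$ is missed by at most one of them. Group these matchings into graphs $B_{i,1},\dots,B_{i,r}$ of maximum degree at most $d$. The resulting graph $G$ has $\delta(G)\ge(1-\frac{1-\eps}{r})n$. Make $\{vu,vw\}$ a conflict whenever $uw\in B_{i,k}$ and $v\in V_j$ with $j\in A_{i,k}$. By (a), the system is $9sd$-bounded, and $9sd=O(\eps n\log r/r^2)$.

A compatible $r$-clique has at most two vertices in each part. Let $P$ and $T$ index the parts in which it has two vertices and no vertex, respectively. Then $|P|=|T|\le r/2$. If $i\in P$ and the edge inside $V_i$ belongs to $B_{i,k}$, then compatibility gives $A_{i,k}\subseteq T$. Hence $P=\emptyset$ by (b). So every compatible $r$-clique meets each part once. As $|V_1|\ne|V_2|$, there is no compatible $K_r$-factor.
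\end{proof}

Section~\ref{sec2} reduces Theorem~\ref{thm:main} to an absorbing lemma and an almost cover lemma. Section~\ref{sec3} contains the main argument and proves the almost cover lemma and Theorem~\ref{thm:proper}. The absorbing lemma is proved in Section~\ref{sec4}.

\section{Notation and preliminaries}\label{sec2}
We identify a clique with its vertex set, and write $\omega(X)=\sum_{x\in X}\omega(x)$ for a weight function $\omega$. A statement made under the assumption $a\ll b$ holds whenever the positive number $a$ is small enough in terms of $b$. When vertices or edges are deleted from a system, we keep the conflicts whose two edges survive.

We shall work under a hypothesis weaker than that of Theorem~\ref{thm:main}.

\begin{defn}
An $n$-vertex incompatibility system $(G,\F)$ is an \emph{$(r,\eps,c)$-system} if
\begin{enumerate}
\item[(S1)] $\delta(G)\ge(1-\frac{1-\eps}{r})n$;
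\item[(S2)] $\F$ is $(cn/r^{3/2})$-bounded;
\item[(S3)] every vertex lies in at most $cn^2\log r/r^2$ conflicts, as the centre or as a leaf.
\end{enumerate}
\end{defn}

In a $\Delta$-bounded system each vertex lies in at most $\frac32\Delta n$ conflicts. This gives the first part of the next fact. The second part follows from $1-\frac{3\eps}4\le(1-\frac\eps2)(1-\frac\eps4)$ and $(1-\frac\eps4)^2\ge\frac12$.

\begin{fact}\label{fact}
Let $\eps\in(0,1)$.
\begin{enumerate}
\item[(1)] Every $\left(n,1-\frac{1-\eps}{r},\frac{c\log r}{r^2}\right)$-incompatibility system is an $(r,\eps,2c)$-system.
\item[(2)] Delete from an $n$-vertex $(r,\eps,c)$-system at most $\eps n/4$ vertices, and then at most $\eps n/(4r)$ edges at each remaining vertex. The result is an $(r,\eps/2,2c)$-system.
\end{enumerate}
\end{fact}

\subsection{Proof strategy and main tools}
As in \cite{HLWY}, the outer frame is the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

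\begin{defn}[Absorbing set]
A set $A\subseteq V(G)$ is \emph{$\xi$-absorbing} if $G[A\cup U]$ has a compatible $K_r$-factor whenever $U\subseteq V(G)\setminus A$, $|U|\le\xi n$ and $r$ divides $|A\cup U|$.
\end{defn}

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Let $1/r,c\ll\eps<1$. There is $\xi>0$ such that every $(r,\eps,c)$-system of sufficiently large order $n$ has a $\xi$-absorbing set of size at most $\eps n/4$.
\end{lemma}

\begin{lemma}[Almost cover]\label{lem:almost}
Let $1/r,c\ll\eps<1$. For every $\tau>0$, every $(r,\eps,c)$-system of sufficiently large order $n$ has a compatible $K_r$-tiling that misses at most $\tau n$ vertices.
\end{lemma}

Both lemmas are deduced from a statement about a single compatible clique of large weight (Lemma~\ref{lem:weighted}). The use of linear programming duality for this purpose goes back at least to Keevash and Mycroft \cite{KM}; see also \cite{DHLP}. To find the clique, we pass to a random sample of slightly more than $r$ vertices, in the manner of Duke, Lefmann and R\"odl \cite{DLR}. The sample may still have many short cycles, but the conflicts with a common centre no longer interact. We show that this is enough (Lemma~\ref{lem:remove}). The conditioning used there is inspired by the analysis of random independent sets by Shearer \cite{She}, Alon \cite{Alon}, and Davies, Jenssen, Perkins and Roberts \cite{DJPR}. Lemma~\ref{lem:remove} knows nothing of weights, so we encode them by giving heavier vertices more copies, arranged in a tree.

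\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Choose $1/r_0,c\ll\eps$. For the finitely many $r<r_0$, the statement follows from Theorem~\ref{thm:HLWY} after decreasing $c$. Let $r\ge r_0$. By Fact~\ref{fact}(1) and Lemma~\ref{lem:abs}, there is a $\xi$-absorbing set $A$ with $|A|\le\eps n/4$. By Fact~\ref{fact}(2), $G-A$ is an $(r,\eps/2,4c)$-system. So Lemma~\ref{lem:almost} gives a compatible $K_r$-tiling of $G-A$ that misses a set $U$ of at most $\xi n$ vertices. Since $r$ divides $n$, it divides $|A\cup U|$. A compatible $K_r$-factor of $G[A\cup U]$ now completes the tiling.
\end{proof}

\section{Almost compatible $K_r$-factor}\label{sec3}

\subsection{Compatible cliques}
The following lemma is the core of the paper. It does not assume that $n$ is large.

\begin{lemma}[Weighted clique]\label{lem:weighted}
Let $1/r,c\ll\eps,\zeta<1$, let $(G,\F)$ be an $(r,\eps,c)$-system on a set $V$ of $n$ vertices, and let $\omega:V\to[0,\infty)$. Then there is a compatible $r$-clique $Q$ with
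\[
\omega(Q)\ge(1-\zeta)\frac rn\,\omega(V)-\zeta\max_{v\in V}\omega(v).
\]
\end{lemma}

With $\omega=0$ it simply provides a compatible $r$-clique, which is all we need for Theorem~\ref{thm:proper}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:proper}}]
Let $c$ and $r_0$ be such that Lemma~\ref{lem:weighted} holds with $\eps=\zeta=1/2$ for all $r\ge r_0$. Suppose that $t\ge r_0$ and $n\ge Cmt^2/\log t$, where $C\ge2/c$ is large. Then $n\ge2t$. By Fact~\ref{fact}(1), an $m$-good colouring of $K_n$ defines a $(t,1/2,c)$-system, so it contains a properly coloured $K_t$. For $t<r_0$, use $f(m,K_t)\le f(m,K_{r_0})$ and increase $C$.
\end{proof}

In Section~\ref{sec4} we deduce a rooted version from Lemma~\ref{lem:weighted}.

\begin{lemma}[Rooted clique]\label{lem:rooted}
Let $1/r,c\ll\eps<1$, and let $(G,\F)$ be an $n$-vertex $(r,\eps,c)$-system. Let $x,y$ be vertices, possibly equal, and let $W$ be a set of at most $\eps n/8$ vertices. Then there is an $(r-1)$-set $S$, disjoint from $W\cup\{x,y\}$, such that $S\cup\{x\}$ and $S\cup\{y\}$ are compatible cliques.
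\end{lemma}

\subsection{Proof of Lemma \ref{lem:almost}}
A \emph{fractional matching} of a hypergraph is a nonnegative weighting $g$ of its edges with total weight at most $1$ at each vertex. It is \emph{perfect} if this total is exactly $1$ at each vertex. The \emph{load} of a pair of distinct vertices is the total weight of the edges containing both. We use the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For all $r$ and $\tau>0$ there is $\eta>0$ with the following property. If an $r$-uniform hypergraph has a fractional matching $g$ with all loads at most $\eta$, then it has a matching of size at least $(1-\tau)\sum_eg(e)$.
\end{theorem}

\begin{lemma}\label{lem:frac}
Let $1/r,c\ll\eps<1$. In every $(r,\eps,c)$-system of sufficiently large order $n$, the hypergraph of compatible $r$-cliques has a perfect fractional matching.
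\end{lemma}

\begin{proof}
Write $V=V(G)$. By Farkas' lemma, it suffices to find, for each $\omega:V\to\mathbb R$, a compatible $r$-clique $Q$ with $\omega(Q)\ge\frac rn\omega(V)$. This inequality is unaffected by adding a constant to $\omega$. Let $W$ consist of $\lfloor\eps n/8\rfloor$ vertices of least weight, and let $V'=V\setminus W$. We may assume that $\omega\ge0$ on $V'$ and $\omega\le0$ on $W$. It is then enough to obtain $\omega(Q)\ge\frac rn\omega(V')$.

Let $x\in V'$ have maximum weight. If $\omega(x)\ge\frac rn\omega(V')$, then Lemma~\ref{lem:rooted} gives a compatible $r$-clique in $V'$ containing $x$, and we are done. Otherwise apply Lemma~\ref{lem:weighted} with $\zeta=\eps/40$ to $G[V']$, which is an $(r,\eps/2,2c)$-system. Since $n/|V'|\ge1+\eps/9$, we obtain
\[
\omega(Q)\ge\Big((1-\zeta)\big(1+\tfrac\eps9\big)-\zeta\Big)\frac rn\,\omega(V')\ge\frac rn\,\omega(V').\qedhere
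\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:almost}]
Take $\eta$ from Theorem~\ref{thm:kahn}, and let $t=\lceil2/\eta\rceil$. We choose perfect fractional matchings $g_1,\dots,g_t$ of compatible $r$-cliques in turn. After choosing $g_j$, we delete from $G$ every edge whose load under $g_j$ exceeds $1/t$. The loads at a vertex sum to $r-1$, so each vertex loses at most $rt^2\le\eps n/(4r)$ edges in total. Thus we always have an $(r,\eps/2,2c)$-system, and Lemma~\ref{lem:frac} supplies the next $g_j$.

A pair has load above $1/t$ under at most one $g_j$, and its load never exceeds $1$. So the average of $g_1,\dots,g_t$ is a perfect fractional matching with all loads at most $2/t\le\eta$. Its total weight is $n/r$, and Theorem~\ref{thm:kahn} gives the required tiling.
\end{proof}

\subsection{Removing conflicts}
The next lemma is the source of the logarithm. It turns many nearly full transversals, each of which may have logarithmically many conflicts per element, into one nearly full transversal with no conflict.

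Let $\Omega$ be a finite set divided into $s$ \emph{cells}, each with at most $M$ elements. Suppose that we are given:
\begin{itemize}
\item a family of \emph{forbidden} subsets of $\Omega$, which includes all pairs inside a cell;
\item a set of \emph{conflicts}, each an ordered triple $(v;u,w)$ of distinct elements, with \emph{centre} $v$ and \emph{designated leaf} $w$.
\end{itemize}
Call $X\subseteq\Omega$ \emph{admissible} if it contains no forbidden set, and let $T(X)$ be the number of conflicts inside $X$. Let $D(v)$ be the set of designated leaves of the conflicts with centre $v$.

\begin{lemma}\label{lem:remove}
Let $1/M\ll\gamma<1$, and suppose that
\begin{enumerate}
\item[(C1)] for every $v\in\Omega$, no forbidden set and no conflict contains two elements of $D(v)$;
\item[(C2)] at least $M^{(1-\gamma)s}$ admissible sets $X$ satisfy $T(X)\le\gamma^2s\log M$.
\end{enumerate}
Then there is an admissible set of size at least $(1-29\gamma)s$ that contains no conflict.
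\end{lemma}

\begin{proof}
Put $L=\log M$ and $a=\gamma L$. As $M$ is large, $\log3\le a$ and $e^{-a/2}\le\gamma$. A \emph{state} is a pair $(X,B)$ in which $X$ is admissible and $B\subseteq X$ contains the centre of every conflict inside $X$. We call the elements of $B$ \emph{marked}. Give a state the weight
\[
\exp\big(-a|B|-T(X)/\gamma\big).
\]
Let $Z$ be the total weight, and choose $(X,B)$ at random with probability proportional to its weight. The set $X\setminus B$ is admissible and contains no conflict, so it suffices to show that $\E|X\setminus B|\ge(1-29\gamma)s$.

The states $(X,X)$ with $X$ as in (C2) show that $\log Z\ge(1-3\gamma)sL$. On the other hand,
\[
\log Z=H(X,B)-a\,\E|B|-\E T(X)/\gamma,
\]
where $H$ denotes entropy. To describe a state, we say for each cell whether it is missed, has a marked element or has an unmarked element, and then name the element if there is one. Hence $H(X,B)\le s\log3+L\,\E|X|$. Combining these estimates gives
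\[
(s-\E|X|)L+\E T(X)/\gamma\le4\gamma sL.
\]
Both terms on the left are nonnegative, so
\begin{equation}\label{eq:global}
\E|X|\ge(1-4\gamma)s\qquad\text{and}\qquad\E T(X)\le4\gamma^2sL.
\end{equation}

Let $T_v$ be the number of conflicts inside $X$ with centre $v$.

\begin{claim}\label{cl:local}
Every $v\in\Omega$ satisfies $\Prob(v\in B)\le e^{-a/2}\,\Prob(v\in X)+\frac6a\,\E T_v$.
\end{claim}

To prove this, condition on the event $v\in X$ and on the sets $Y=X\setminus D(v)$ and $B\setminus(D(v)\cup\{v\})$. Write $\Prob'$ and $\E'$ for the conditional probability and expectation. It remains to decide whether $v$ is marked, and whether each $w\in D(v)$ is absent, marked or unmarked. If all of $D(v)$ is absent, then both choices for $v$ give states. By (C1), each forbidden set and each conflict involves at most one element of $D(v)$. So once the choice for $v$ is made, the elements of $D(v)$ behave independently.

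Suppose first that $v$ is marked. Adding $w\in D(v)$ to $Y$, marked or unmarked, multiplies the weight by a factor of at most $1$, where the factor is $0$ if the result is not a state. Let $t_w\le2$ be the sum of these two factors. Then $w\in X$ with probability $t_w/(1+t_w)$.

Let $D'$ be the set of $w$ for which $(v;u,w)$ is a conflict for some $u\in Y$. By (C1), the other leaf of a conflict with centre $v$ never lies in $D(v)$. Hence, if $v$ is unmarked, the elements of $D'$ must be absent, while all other elements of $D(v)$ keep their factors. It follows that
\[
\frac{\Prob'(v\in B)}{\Prob'(v\notin B)}=e^{-a}\,\Pi,\qquad\text{where }\ \Pi=\prod_{w\in D'}(1+t_w).
\]
If $\log\Pi\le a/2$, then $\Prob'(v\in B)\le e^{-a/2}$. Otherwise, since every element of $D'\cap X$ is the designated leaf of a conflict counted by $T_v$,
\[
\E'[T_v\mid v\in B]\ge\sum_{w\in D'}\frac{t_w}{1+t_w}\ge\frac13\sum_{w\in D'}t_w\ge\frac13\log\Pi>\frac a6,
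\]
and so $\Prob'(v\in B)\le\frac6a\E'T_v$. Averaging over the conditioning proves Claim~\ref{cl:local}.

Summing the claim over $v$ and using \eqref{eq:global}, we get $\E|B|\le\gamma s+24\gamma s$. Therefore $\E|X\setminus B|\ge(1-29\gamma)s$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:weighted}: finding a clique of large weight}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
Choose $\gamma$ and an integer $k$ such that
\[
\frac1r,\,c\ll\frac1k\ll\gamma\ll\eps,\zeta.
\]
Put $R=\lceil(1+\eps/4)kr\rceil$, $M=\lceil r^{1/25}\rceil$ and $N=RM$. Then $R\le2kr$ and $N\le r^{1.05}$.

\medskip\noindent\textbf{Step 1: points and slots.}
List the vertices in order of nonincreasing weight. Let every point of $(\frac{j-1}n,\frac jn]$ represent the $j$th vertex and carry its weight. For $i\in[R]$, the $i$th \emph{slot} is the interval $(\frac{i-1}R,\frac iR]$.

Call a pair of vertices \emph{heavy} if it is the pair of leaves of more than $nr^{-0.9}$ conflicts. By (S3), a vertex lies in at most $nr^{-1.1}\log r\le\eps n/(4r)$ heavy pairs. Two points \emph{clash} if they lie in the same slot, or if their vertices are equal, are nonadjacent or form a heavy pair. Three points form a \emph{conflict} if no two of them clash and their vertices form a conflict of $\F$, from which they inherit the roles of centre and leaves. By (S1)--(S3), and since $1/R\le\eps/(4r)$, we have the following bounds in Lebesgue measure.
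\begin{enumerate}
\item[(P1)] The points that clash with a given point have measure at most $(1-\eps/2)/r$.
\item[(P2)] Given a centre and a leaf, the possible other leaves have measure at most $r^{-1.5}$.
\item[(P3)] The points that form a conflict with two given points, in any roles, have measure at most $2r^{-1.5}+r^{-0.9}\le2r^{-0.9}$.
\item[(P4)] The ordered pairs that form a conflict with a given point have measure at most $2c\log r/r^2$.
\end{enumerate}

\medskip\noindent\textbf{Step 2: sampling.}
Choose $M$ uniformly random points from each slot, all independently. These $N$ points are almost surely distinct, and form the \emph{sample}. Two sample points are \emph{linked} if they clash, if both clash with a third sample point, or if they lie in a common conflict of the sample. A sample point $v$ is \emph{bad} if it is the centre of two different conflicts of the sample, with leaves $u,w$ and $u',w'$, such that $w$ and $w'$ are equal or linked.

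\begin{claim}\label{cl:bad}
Each sample point is bad with probability $O(r^{-0.2}\log r)$.
\end{claim}

Fix the position of $v$. The densities of the other sample points sum to at most $N$ everywhere. So for $A\subseteq(0,1]^j$, the expected number of $j$-tuples of distinct such points in $A$ is at most $N^j$ times the measure of $A$. We apply this to the configurations that make $v$ bad, integrating out the points in reverse order of their choice.

The leaves $u,w$ contribute a factor $O(r^{0.1}\log r)$, by (P4). If the two conflicts share a leaf, then the remaining leaf contributes $Nr^{-1.5}\le r^{-0.45}$, by (P2). Now suppose that $u,w,u',w'$ are distinct. If $w,w'$ are linked by a conflict whose third point is $u'$, we exchange the names of the two conflicts at $v$. A point that clashes with both $w$ and $w'$ is none of $v,u,u'$. So we may assume that the link does not use $u'$. Given $v,u,w$, the point $w'$ and any new point of the link contribute at most
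\begin{itemize}
\item $N/r\le r^{0.05}$ if $w'$ clashes with $w$, by (P1);
\item $(N/r)^2\le r^{0.1}$ if both clash with a new point, by (P1);
\item $2N^2\log r/r^2\le2r^{0.1}\log r$ if they form a conflict with a new point, by (P4);
\item $4Nr^{-0.9}\le4r^{0.15}$ if they form a conflict with $v$ or $u$, by (P3).
\end{itemize}
Finally, $u'$ contributes at most $r^{-0.45}$, by (P2). The total is $O(r^{0.1+0.15-0.45}\log r)$, which proves Claim~\ref{cl:bad}.

\medskip\noindent\textbf{Step 3: a tree of cells.}
Let $\omega_i$ be the least weight in slot $i$, and let $\bar\omega=\frac1R\sum_i\omega_i$. As $\omega_i$ is at least the average weight in slot $i+1$,
\begin{equation}\label{eq:round}
\bar\omega\ge\frac{\omega(V)}n-\frac1R\max_{v\in V}\omega(v).
\end{equation}
Let $m_i$ be the least power of $2$ that is at least $1+\omega_i/\bar\omega$, where we take $m_i=1$ if $\bar\omega=0$. Then $m_j$ divides $m_i$ for $i<j$, and $s:=\sum_im_i\le4R$.

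The \emph{cells} of slot $i$ are the pairs $(i,b)$ with $b\in\mathbb Z_{m_i}$. The cells \emph{below} $(i,b)$ are the cells $(j,b\bmod m_j)$ with $j>i$, one in each later slot. A \emph{branch} consists of a cell of slot $1$ and all the cells below it. Thus a branch that contains a cell also contains all cells below that cell, and each cell of slot $i$ lies in a $1/m_i$ fraction of the branches.

Give each cell its own copy of each of the $M$ sample points of its slot. We call these copies \emph{elements}, and say that two elements clash if their points do. Let $\Omega$ be the set of elements whose points are not bad. The forbidden subsets of $\Omega$ are:
\begin{enumerate}
\item[(F1)] two elements of one cell;
\item[(F2)] an element together with $k$ elements that clash with it and lie in distinct cells below its cell.
\end{enumerate}
Three elements form a conflict if they lie on a common branch and their points form a conflict. The designated leaf is the leaf in the later slot.

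We check (C1). Let $v\in\Omega$, and let $w,w'\in D(v)$ be distinct. If they are copies of different points, then these points are the designated leaves of two different conflicts of the sample. They are not linked, because the point of $v$ is not bad. So no forbidden set or conflict contains both $w$ and $w'$. If they are copies of the same point, then they lie in different cells of one slot. The conclusion holds again, since conflicts and sets of type (F2) meet each slot at most once.

\medskip\noindent\textbf{Step 4: counting admissible sets.}
We find a sample for which (C2) holds. After drawing the sample, form $X_0$ by choosing one of the $M$ elements of every cell, uniformly and independently. Obtain $X$ from $X_0$ by deleting all copies of bad points, and all elements that clash with at least $k$ elements of $X_0$ below them. Then $X$ is an admissible subset of $\Omega$.

Over both rounds of randomness, the points of $X_0$ on any fixed branch are independent and uniform in their slots. Fix a cell and the position of its chosen element. By (P1), the number of elements of $X_0$ below it that clash with it is a sum of independent indicators, with mean at most $R(1-\eps/2)/r\le(1-\eps/4)k$. By Chebyshev's inequality, this number is at least $k$ with probability at most $16/(\eps^2k)$. Together with Claim~\ref{cl:bad}, this gives
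\[
\E|X_0\setminus X|\le\gamma s/8.
\]
Next, charge each conflict in $X_0$ to its element in the earliest slot. The other two elements lie below that one, so (P4) gives
\[
\E T(X)\le s\cdot R^2\cdot\frac{2c\log r}{r^2}\le8ck^2s\log r\le\frac14\gamma^2s\log M.
\]
By Markov's inequality, with probability at least $1/2$ we have both $|X_0\setminus X|\le\gamma s/2$ and $T(X)\le\gamma^2s\log M$. Fix a sample for which this holds for at least half of the $M^s$ choices of $X_0$. Each resulting set $X$ arises from at most $M^{\gamma s/2}$ of these choices. So there are at least $\frac12M^{(1-\gamma/2)s}\ge M^{(1-\gamma)s}$ such sets, and (C2) holds.

\medskip\noindent\textbf{Step 5: extracting the clique.}
Put $\rho=116\gamma$. Lemma~\ref{lem:remove} gives an admissible set $Y$ that contains no conflict and misses at most $29\gamma s\le\rho R$ cells. For a branch, let $J$ be the set of slots in which $Y$ misses the cell of that branch. The average of $\sum_{i\in J}m_i$ over all branches equals the number of missed cells. So some branch has $\sum_{i\in J}m_i\le\rho R$, and hence
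\[
|J|\le\rho R\qquad\text{and}\qquad\sum_{i\in J}\omega_i\le\rho R\bar\omega.
\]
Let $p_1,\dots,p_\ell$ be the points of $Y$ on this branch, in the order of their slots. Then $kr\le(1-\rho)R\le\ell\le R$. The weights $\omega(p_j)$ are nonincreasing and sum to at least $(1-\rho)R\bar\omega$. No three of these points form a conflict, and by (F2) each of them clashes with at most $k-1$ later ones.

Repeat the following $r$ times: select the first remaining point, and remove it together with all remaining points that clash with it. Each step removes at most $k$ points, so the $j$th selected point exists and has index at most $(j-1)k+1$. No two selected points clash. Their vertices therefore form an $r$-clique $Q$. This clique is compatible, since a conflict in $Q$ would give a conflict among the points. Finally,
\[
\omega(Q)\ge\frac1k\sum_{j=1}^{kr}\omega(p_j)\ge\frac r\ell\sum_{j=1}^{\ell}\omega(p_j)\ge(1-\rho)\,r\bar\omega.
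\]
The lemma follows from \eqref{eq:round}, as $\rho\le\zeta$ and $r/R\le1/k\le\zeta$.
\end{proof}

\section{Building an absorbing set}\label{sec4}

\subsection{Finding connectors}
The conflicts through one or two fixed vertices form a sparse graph on the other vertices, and we can afford to delete its edges.

\begin{proof}[Proof of Lemma \ref{lem:rooted}]
Define a graph $\Gamma$ on $V(G)$ by joining $u$ and $w$ if $\{u,w,x\}$ or $\{u,w,y\}$ is the vertex set of a conflict. By (S3), $\Gamma$ has at most $2cn^2\log r/r^2$ edges. So at most $16cn\log r/(\eps r)$ vertices have degree above $\eps n/(4r)$ in $\Gamma$.

Delete from $G$ these vertices, the set $W$, and the at most $2n/r$ vertices that are not adjacent to both $x$ and $y$, which include $x$ and $y$ themselves. As $r$ is large, this removes at most $\eps n/4$ vertices. Then delete all remaining edges that belong to $\Gamma$. By Fact~\ref{fact}(2), we are left with an $(r,\eps/2,2c)$-system, which has a compatible $r$-clique by Lemma~\ref{lem:weighted}. Let $S$ consist of $r-1$ of its vertices. Then $S$ lies in the common neighbourhood of $x$ and $y$ and spans no edge of $\Gamma$. So $S\cup\{x\}$ and $S\cup\{y\}$ are compatible cliques.
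\end{proof}

\subsection{$V(G)$ is closed}
Following the reachability method of Lo and Markstr\"om \cite{LM}, call $V(G)$ \emph{$\beta$-closed} if the following holds. For any two vertices $x,y$ and any set $W$ of at most $\beta n$ vertices, some $(r-1)$-set $S$ disjoint from $W\cup\{x,y\}$ makes both $S\cup\{x\}$ and $S\cup\{y\}$ compatible cliques. The next statement combines Lemmas~4.1 and~4.3 of \cite{HLWY} in the case $H=K_r$ and $t=1$.

\begin{lemma}[\cite{HLWY}]\label{lem:closed}
For all $r\ge3$ and $\beta,\sigma>0$ there is $\xi>0$ such that the following holds for large $n$. If $(G,\F)$ is an $n$-vertex incompatibility system and $V(G)$ is $\beta$-closed, then there is a $\xi$-absorbing set of size at most $\sigma n$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:abs}}]
By Lemma~\ref{lem:rooted}, $V(G)$ is $(\eps/8)$-closed. Apply Lemma~\ref{lem:closed} with $\beta=\eps/8$ and $\sigma=\eps/4$.
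\end{proof}

\end{document}
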